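\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}

\title{Motivic equivalence beyond semismall flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary field, K-equivalent smooth varieties have isomorphic relative Chow motives with coefficients in any semilocal ring, provided that the exceptional locus has defect of semismallness at most one. The characteristic need not be inverted, and every K-equivalence in dimension at most five is covered. Over the complex numbers, the direct images of the constant sheaves are isomorphic whatever the defect.

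\smallskip\noindent\textsc{R\'esum\'e.}
Sur un corps quelconque, deux vari\'et\'es lisses K-\'equivalentes ont des motifs de Chow relatifs isomorphes \`a coefficients dans tout anneau semi-local, pourvu que le d\'efaut de semi-petitesse du lieu exceptionnel soit au plus un. Sur les complexes, les images directes des faisceaux constants sont isomorphes quel que soit le d\'efaut.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

K-equivalent smooth projective complex varieties have the same Betti numbers \cite{Bat,W1}, the same Hodge numbers (Kontsevich, see \cite{DL}) and the same integral cohomology groups \cite{SS}. Wang \cite{W2} conjectured that their Chow motives are identified by the closure of the graph, corrected by degenerate cycles. Such correspondences are known for small resolutions \cite{dCM}, for ordinary flops \cite{LLW} and in the symplectic setting \cite{FW,Rie}. With rational coefficients, see \cite{Roof} for simple K-equivalences, and \cite{Zar} for a proof assuming a motivic t-structure.

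The closest earlier result is due to Liu \cite{Liu}. He considers semismall projective birational morphisms $f\colon X\to Y$ and $f'\colon X'\to Y$ of complex varieties, with $X$ and $X'$ smooth and K-equivalent. For every noetherian local ring $\Lambda$ he shows that $Rf_*\Lambda\cong Rf'_*\Lambda$, and that $M(X)_\Lambda\cong M(X')_\Lambda$ when $X$ and $X'$ are projective. In positive characteristic even the Hodge numbers are delicate. Annala, Satriano and Sundbo \cite{ASS} prove their invariance assuming a form of resolution of singularities, and unconditionally for birational Calabi--Yau varieties of dimension at most four.
\smallskip

Our main result is Theorem \ref{main}. Let $X$ and $X'$ be smooth of dimension $n$ over \emph{any} field, proper over a base $Y$ and K-equivalent over it. Let $F\subset X$ be the exceptional locus of the birational map. If
\[
\dim F\times_YF\le n+1,
\]
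then the Chow motives of $X$ and $X'$ relative to $Y$ are isomorphic with coefficients in any semilocal ring, by a correspondence of the shape predicted by Wang. With integral coefficients, the sums of $r$ copies of the two motives are isomorphic for some $r\ge1$.

Liu's hypothesis is $\dim X\times_YX\le n$. Here one more dimension is allowed, only the exceptional locus is counted, and $f$ need not be birational. For example, the Abuaf flop \cite{Seg}, which replaces $\bP^3$ by a quadric in a fivefold, is not semismall, but it satisfies our condition and so do families of it. Taking a point for $Y$ covers all K-equivalences in dimension at most five. In particular Hodge and crystalline cohomology are invariant in these dimensions in every characteristic (Corollary \ref{five}).
\smallskip

We keep Liu's plan: compare the largest components of the fibres, then extend an isomorphism over larger and larger open subsets of the base. The comparison is made with valuations in place of arcs (Proposition \ref{compare}). The extension needs a different argument, since the direct images are no longer perverse and the largest components no longer account for all correspondences. After descent to the prime field, our correspondences are divisor classes, so they form a finitely generated group. The correspondences missed by the comparison form an ideal that is annihilated by its transpose (Lemma \ref{ideal}). Hence every simple module, or else its dual, ignores them, and an Euler characteristic computation concludes (Lemma \ref{index}).
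\smallskip

Section \ref{any} treats an arbitrary defect over $\bC$. There we remove semismallness altogether from the isomorphism $Rf_*\Lambda\cong Rf'_*\Lambda$ (Theorem \ref{sheaf}), and lift this isomorphism to rational Chow motives under hypotheses on the fibres (Theorem \ref{lift}). We do not prove Wang's conjecture in full. For Chow motives and $\dim F\times_YF\ge n+2$ we need those extra hypotheses, and with integral coefficients we do not obtain $r=1$. The latter is not a formal matter, as Severi--Brauer varieties show \cite{LSS}.

\section{Preliminaries and notations}

\subsection{Relative correspondences}\label{corr}
Schemes are separated and of finite type over a field $k$, and a variety is an integral scheme. Let $V$ be smooth of pure dimension $n$, with diagonal embedding $\delta$. For $V$-schemes $P$ and $Q$, the refined Gysin map gives a product
\begin{equation}\label{prod}
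\CH_i(P)\otimes\CH_j(Q)\to\CH_{i+j-n}(P\times_VQ),\qquad a\cdot_Vb=\delta^!(a\times b).
\end{equation}
In each variable it commutes with proper push-forward and flat pull-back \cite[Theorem 6.2]{Ful}.

Let $V_1,V_2,V_3$ be smooth, and proper over a scheme $Y$. The \emph{convolution} of $a\in\CH_*(V_1\times_YV_2)$ and $b\in\CH_*(V_2\times_YV_3)$ is the push-forward $ab$ of $a\cdot_{V_2}b$ to $V_1\times_YV_3$. It is associative, and it is the composition law of Chow motives over $Y$ \cite{CH}. Thus, for smooth varieties $X,X'$ of dimension $n$ with proper maps $f,f'$ to $Y$, an isomorphism $M(X/Y)_\Lambda\cong M(X'/Y)_\Lambda$ consists of classes
\[
a\in\CH_n(X\times_YX')\otimes\Lambda,\qquad b\in\CH_n(X'\times_YX)\otimes\Lambda
\]
with $ab=[\Delta_X]$ and $ba=[\Delta_{X'}]$.

When $X$ and $X'$ are projective, such classes push forward to an isomorphism $M(X)_\Lambda\cong M(X')_\Lambda$ of ordinary Chow motives. When $k=\bC$, they give $Rf_*\Lambda\cong Rf'_*\Lambda$. Indeed the cycle class map respects convolution \cite[Chapter 19]{Ful}, and the identification
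\begin{equation}\label{BM}
H^{\mathrm{BM}}_{2n}(X\times_YX',\bZ)=\Hom(Rf_*\bZ,Rf'_*\bZ)
\end{equation}
turns convolution into composition \cite[Section 8.6]{CG}.

Two idempotents $e,e'$ of a ring $A$ are \emph{equivalent}, written $e\sim e'$, if $e=ab$ and $e'=ba$ for some $a\in eAe'$ and $b\in e'Ae$. This amounts to an isomorphism of left modules $Ae\cong Ae'$.

\subsection{The ring of a K-equivalence}\label{setup}
Let $X,X',f,f'$ be as above, and let $\varphi\colon X\dashrightarrow X'$ be a birational map over $Y$. It is a \emph{K-equivalence} if there are a variety $Z$ and proper birational morphisms $g\colon Z\to X$ and $g'=\varphi g\colon Z\to X'$ such that the identification of $g^*\omega_X$ with $g'^*\omega_{X'}$ at the generic point extends to an isomorphism on $Z$. In characteristic zero this is the usual condition $K_{Z/X}=K_{Z/X'}$ on a common resolution.

We fix a K-equivalence $\varphi$ and closed subsets $F\subsetneq X$ and $F'\subsetneq X'$ such that $\varphi$ restricts to an isomorphism $X\setminus F\to X'\setminus F'$. The \emph{defect} is $\dim F\times_YF-n$.

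Let $\Gamma\subset X\times_YX'$ be the closure of the graph of this isomorphism. The graph is closed in $(X\setminus F)\times X'$ and in $X\times(X'\setminus F')$, so the rest of $\Gamma$ lies in $F\times_YF'$. Write $t$ for transposition, and put
\[
W=X\sqcup X',\qquad G=F\sqcup F',\qquad \Sigma=\Delta_W\cup\Gamma\cup\Gamma^t\cup(G\times_YG).
\]
The closed subset $\Sigma\subset W\times_YW$ is an equivalence relation. Its classes are the pairs $\{u,\varphi(u)\}$ with $u\notin F$, and the fibres of $G\to Y$. Hence convolution makes
\[
R=\CH_n(\Sigma)
\]
a ring with anti-involution $t$. The idempotents $e=[\Delta_X]$ and $e'=[\Delta_{X'}]$ are fixed by $t$, and $e+e'=1$. Our aim is to prove that $e\sim e'$ in $R\otimes\Lambda$.

For a closed subset $T\subseteq Y$, let $\Sigma_T$ be the part of $G\times_YG$ over $T$. The following facts are immediate from the properties of \eqref{prod}.
\begin{enumerate}
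\item[(R1)] The group $\CH_n(\Sigma_T)$ is an $R$-bimodule. The push-forward $\iota\colon\CH_n(\Sigma_T)\to R$ is a bimodule map, and $\iota(b)b'=b\,\iota(b')$, both sides being the convolution of $b$ and $b'$. The image $I_T$ of $\iota$ is a two-sided ideal stable under $t$.
\item[(R2)] For every $Y$-scheme $P$, the ring $R$ acts on the left on each $\CH_i(G\times_YP)$. The action commutes with flat pull-back in $P$.
\end{enumerate}

\subsection{Finite generation}
The divisor class group of a normal integral scheme of finite type over $\bZ$ is finitely generated. This is a classical consequence of the theorems of Mordell--Weil and N\'eron--Severi; see \cite{Kahn} for a proof.

\begin{lemm}\label{fg}
If $k$ is a prime field and $P$ is a scheme of dimension at most $n+1$, then $\CH_n(P)$ is finitely generated.
\end{lemm}
\begin{proof}
We may assume that $P$ is reduced. Choose a closed subset $P_0$ of dimension at most $n$ whose complement is a disjoint union of normal affine varieties of dimension $n+1$. The group $\CH_n(P_0)$ is finitely generated. So is the class group of each of those varieties, being a quotient of the class group of a normal model over $\bZ$. Conclude by the localisation sequence.
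\end{proof}

\section{Comparison over a point of the base}

In this section $k$ is perfect. Let $y\in Y$ be a point, not necessarily closed, with residue field $K$. Write $F_y,F'_y,G_y$ for the fibres over $y$. A \emph{top point} of $F_y$ is the generic point of an irreducible component of maximal dimension.

We shall prove the following valuative form of the comparison made with arcs in \cite[Section 2]{Liu}.

\begin{prop}\label{compare}
The fibres $F_y$ and $F'_y$ are both empty or have the same dimension. There is a bijection $x\mapsto x'$ between their top points such that $k(x)$ and $k(x')$ have purely transcendental extensions of finite transcendence degree that are isomorphic over $K$.
\end{prop}

A \emph{divisor over $X$} is a prime divisor $E$ on a smooth variety $V$ equipped with a birational morphism $V\to X$, not necessarily proper. Divisors with the same valuation are identified. The \emph{centre} of $E$ is the image of its generic point. The \emph{discrepancy} $a_X(E)\ge0$ is the order of the Jacobian of $V\to X$ along $E$.

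Let $x\in X$ have codimension $c\ge1$. Near $x$ its closure is smooth, and blowing it up gives a smooth variety $X_1$ with a divisor $E_x$. We have $a_X(E_x)=c-1$, and $k(E_x)$ is purely transcendental over $k(x)$. We recall a standard fact.

\begin{lemm}\label{disc}
If $E$ has centre $x$, then $a_X(E)\ge c-1$, with equality only for $E=E_x$.
\end{lemm}
\begin{proof}
After shrinking $V$ around the generic point of $E$, the map $V\to X$ factors through $X_1$ by the valuative criterion. The chain rule gives
\[
a_X(E)=(c-1)\ord_E(E_x)+a_{X_1}(E),\qquad \ord_E(E_x)\ge1.
\]
This proves the inequality. Equality forces $a_{X_1}(E)=0$. Then the birational morphism $V\to X_1$ is \'etale at the generic point of $E$, hence a local isomorphism there, and $E=E_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Since $g$ and $g'$ are proper, $X$ and $X'$ have the same divisors over them. K-equivalence gives $a_X(E)=a_{X'}(E)$ for all of these. The two centres of $E$ are the images of one point of $\Gamma$. So the first lies in $F_y$ if and only if the second lies in $F'_y$. In particular one fibre is empty if and only if the other is.

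Suppose they are not empty. The top points of $F_y$ are its points of least codimension in $X$. Call this codimension $c$, and define $c'$ likewise. Let $x$ be a top point of $F_y$, and let $x'\in F'_y$ be the centre of $E_x$ on $X'$. By Lemma \ref{disc},
\[
c-1=a_{X'}(E_x)\ge\codim x'-1\ge c'-1.
\]
By symmetry $c=c'$, so the fibres have the same dimension and both inequalities are equalities. Thus $x'$ is a top point and $E_x=E_{x'}$. The same construction from $X'$ gives the inverse of $x\mapsto x'$. Finally, the field $k(E_x)=k(E_{x'})$ is purely transcendental over both $k(x)$ and $k(x')$.
\end{proof}

Let $L$ be a finitely generated extension of $K$. Write it as the function field of a $Y$-variety $P$. Passing to the limit over the open subsets of $P$ in (R2) makes $\CH_i(G_y\otimes_KL)$ a left $R$-module.

\begin{coro}\label{modules}
\textup{(a)} $\dim G\times_YG=\dim F\times_YF$.

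\textup{(b)} For each $i$ there is an isomorphism of left $R$-modules
\[
\bigoplus_x\CH_i\bigl(G_y\otimes_Kk(x)\bigr)\cong\bigoplus_{x'}\CH_i\bigl(G_y\otimes_Kk(x')\bigr),
\]
where $x$ and $x'$ run over the top points of $F_y$ and $F'_y$.
\end{coro}
\begin{proof}
Both dimensions in (a) are the maximum over $y$ of $\dim\overline{\{y\}}+2\dim F_y$.

For (b), consider the pull-back $\CH_i(G_y\otimes_KL)\to\CH_i(G_y\otimes_KL(s))$, where $s$ is a variable. It is $R$-linear by (R2). It is surjective by homotopy invariance and localisation, and specialisation at $s=0$ is a left inverse \cite[Section 20.3]{Ful}. So it is an isomorphism, and Proposition \ref{compare} applies.
\end{proof}

\section{Recollement of correspondences}

Until the end of the proof of Proposition \ref{modp}, we assume that $k$ is a prime field and that the defect is at most one. We fix a prime number $p$, which may be the characteristic, and take all Chow groups modulo $p$. By Lemma \ref{fg} and Corollary \ref{modules}(a), the ring $R$ and the groups $\CH_n(\Sigma_T)$ are then finite.
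\smallskip

Let $T\subseteq Y$ be closed and nonempty. Let $y$ be the generic point of a component of $T$, of dimension $d$, and put $K=k(y)$. The closed subsets $T_1\subset T$ that do not contain $y$ form a directed family. As $R$ is finite, one of them, say $T_0$, has $I_{T_0}\supseteq I_{T_1}$ for all $T_1$. Put
\[
A=R/I_{T_0},\qquad J=\varinjlim_{T_1}\CH_n(\Sigma_T\setminus\Sigma_{T_1})=\CH_{n-d}(G_y\times_KG_y).
\]
By localisation, $J$ is the quotient of $\CH_n(\Sigma_T)$ by the classes supported on the various $\Sigma_{T_1}$. So (R1) makes $J$ a finite $A$-bimodule and gives a bimodule map $\iota\colon J\to A$ with
\[
\iota(b)b'=b\,\iota(b'),\qquad A/\iota(J)=R/I_T.
\]

Suppose that $G_y$ is nonempty, of dimension $j$. The hypothesis on the defect gives
\begin{equation}\label{bound}
2j\le n-d+1.
\end{equation}
Let $N\subseteq J$ be spanned by the subvarieties of $G_y\times_KG_y$ whose second projection has dimension less than $j$. In the semismall case $N=0$.

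\begin{lemm}\label{ideal}
\textup{(a)} $N$ is a sub-bimodule of $J$.

\textup{(b)} $\iota(N)^t\,\iota(N)=0$.

\textup{(c)} $(J/N)e\cong(J/N)e'$ as left $A$-modules.
\end{lemm}
\begin{proof}
(a) Let $V\subseteq\Sigma_T$ be the closure of one of the subvarieties spanning $N$. Its second projection $D\subset W$ has dimension less than $d+j$. Let $a\in R$. The class $a[V]$ is represented by a cycle on $\Sigma_T\cap(W\times D)$, so it lies in $N$.

For $[V]a$ we use flattening, a device familiar from bivariant intersection theory. By \cite[Th\'eor\`eme 5.2.2]{RG} there is a proper birational morphism of varieties $D'\to D$ such that the strict transform $V'$ of $V$ is flat over $D'$. Then $[V]$ is the proper push-forward of $[V']$, and $[V']$ is the flat pull-back of $[D']$. Hence $[V]\cdot_Wa$ is obtained by flat pull-back and proper push-forward from
\[
[D']\cdot_Wa\in\CH_{\dim D}(D'\times_W\Sigma).
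\]
Choose a cycle representing this class, and let $D^*\subset W$ be the image of its support under the second projection of $\Sigma$. Then $\dim D^*\le\dim D<d+j$, and $[V]a$ is represented by a cycle on $\Sigma_T\cap(W\times D^*)$. So it lies in $N$.

(b) Take two such subvarieties $V_1,V_2$, with second projections $D_1,D_2$. The class $[V_1]^t[V_2]$ is represented by an $n$-cycle on $D_1\times_YD_2\subseteq\Sigma_T$. The fibre of this set over $y$ has dimension at most $2j-2$, which is less than $n-d$ by \eqref{bound}. So no component of the cycle meets that fibre, and its class lies in $I_{T_0}$.

(c) We have $Je=\CH_{n-d}(G_y\times_KF_y)$. Dividing by $Ne$ amounts to removing from $F_y$ all closed subsets of dimension less than $j$. Since $\dim F_y=j$, this leaves
\[
(J/N)e=\bigoplus_x\CH_{n-d-j}\bigl(G_y\otimes_Kk(x)\bigr),
\]
the sum being over the top points of $F_y$. The same holds for $e'$ and $F'_y$. Now apply Corollary \ref{modules}(b).
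\end{proof}

The passage from $R/I_T$ to $A$ is now a question of algebra. The next lemma is proved in Section \ref{algebra}.

\begin{lemm}\label{index}
Let $A$ be a finite $\bF_p$-algebra with an anti-involution $t$ that fixes two idempotents $e,e'$. Let $J$ be a finite $A$-bimodule, $N\subseteq J$ a sub-bimodule, and $\iota\colon J\to A$ a bimodule map with $\iota(b)b'=b\,\iota(b')$ for all $b,b'\in J$. Suppose that
\begin{enumerate}
\item[(i)] $e\sim e'$ in $A/\iota(J)$;
\item[(ii)] $\iota(N)^t\,\iota(N)=0$;
\item[(iii)] $(J/N)e\cong(J/N)e'$ as left $A$-modules.
\end{enumerate}
Then $e\sim e'$ in $A$.
\end{lemm}

\begin{prop}\label{modp}
If $k$ is a prime field and the defect is at most one, then $e\sim e'$ in $\CH_n(\Sigma)\otimes\bF_p$ for every prime $p$.
\end{prop}
\begin{proof}
Away from $G\times_YG$ the classes $[\Gamma]$ and $[\Gamma]^t$ are mutually inverse, so $e\sim e'$ in $R/I_Y$. As $Y$ is noetherian, there is a minimal closed subset $T$ such that $e\sim e'$ in $R/I_T$.

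Suppose that $T$ is nonempty, and choose $y$ and $T_0\subsetneq T$ as above. If $G_y$ is empty, then $J=0$ and $R/I_{T_0}=R/I_T$. Otherwise Lemmas \ref{ideal} and \ref{index} apply. In both cases $e\sim e'$ in $R/I_{T_0}$, contrary to minimality. So $T$ is empty and $I_T=0$.
\end{proof}

We return to integral Chow groups. The change of coefficients is handled by a second lemma, also proved in Section \ref{algebra}.

\begin{lemm}\label{coeff}
Let $R$ be a ring that is finitely generated as an abelian group. Let $e,e'$ be idempotents with $e+e'=1$ and $e\sim e'$ in $R/pR$ for every prime $p$. Then $e\sim e'$ in $R\otimes\Lambda$ when $\Lambda$ is
\begin{enumerate}
\item[(a)] any commutative semilocal ring;
\item[(b)] the ring of integers of a suitable number field;
\item[(c)] the matrix ring $\mathrm{Mat}_r(\bZ)$, for a suitable $r\ge1$.
\end{enumerate}
\end{lemm}

\begin{theo}\label{main}
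Let $k$ be any field. Let $X$ and $X'$ be smooth varieties of dimension $n$, proper over a scheme $Y$. Let $\varphi\colon X\dashrightarrow X'$ be a K-equivalence over $Y$ with graph closure $\Gamma$, restricting to an isomorphism of dense open subsets $X\setminus F\to X'\setminus F'$. Suppose that
\[
\dim F\times_YF\le n+1.
\]
\begin{enumerate}
\item[(a)] For every commutative semilocal ring $\Lambda$ there is a cycle $\Theta$ on $F\times_YF'$, with coefficients in $\Lambda$, such that $[\Gamma]+\Theta$ is an isomorphism
\[
M(X/Y)_\Lambda\cong M(X'/Y)_\Lambda.
\]
The same holds when $\Lambda$ is the ring of integers of a suitable number field.
\item[(b)] For some $r\ge1$, we have $M(X/Y)_{\bZ}^{\oplus r}\cong M(X'/Y)_{\bZ}^{\oplus r}$.
\end{enumerate}
If $X$ and $X'$ are projective, these isomorphisms also hold for their Chow motives over $k$.
\end{theo}
\begin{proof}
Suppose first that $k$ is a prime field. Then $R$ is finitely generated by Lemma \ref{fg} and Corollary \ref{modules}(a). Proposition \ref{modp} and Lemma \ref{coeff} give $e\sim e'$ in $R\otimes\Lambda$ for the three kinds of ring $\Lambda$.

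In general, all the data, including $Z$ and the isomorphism $g^*\omega_X\cong g'^*\omega_{X'}$, are defined over a finitely generated subfield of $k$. This subfield is the function field of a smooth variety $B$ over the prime field. After shrinking $B$, the data spread out over $B$, with $X$ and $X'$ extending to smooth $B$-schemes. The total spaces are smooth varieties over the prime field. They are K-equivalent, since their canonical bundles differ from the relative ones by the pull-back of $\omega_B$. After shrinking $B$ again, the defect is at most one. So the first case applies to them. Pull-back along $\Spec k\to B$ respects convolution \cite[Section 20.2]{Ful}, and therefore $e\sim e'$ in $R\otimes\Lambda$ over $k$ as well.

For $\Lambda=\mathrm{Mat}_r(\bZ)$ this is (b). For commutative $\Lambda$, the isomorphism is a class on $\Gamma\cup(F\times_YF')$. Restriction to $X\setminus F$ shows that the coefficient of $[\Gamma]$ is a unit, and we divide by it.
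\end{proof}

A semismall morphism has $\dim F\times_YF\le n$. So Theorem \ref{main}, together with \eqref{BM}, contains the main theorem of \cite{Liu}.

\begin{coro}\label{five}
Let $X$ and $X'$ be K-equivalent smooth projective varieties of dimension $n\le5$ over any field $k$. Then $M(X)_\Lambda\cong M(X')_\Lambda$ for every commutative semilocal ring $\Lambda$, and $M(X)_{\bZ}^{\oplus r}\cong M(X')_{\bZ}^{\oplus r}$ for some $r\ge1$. If $k$ is perfect of characteristic $p>0$, then for all $i,j$
\[
H^i(X,\Omega^j_X)\cong H^i(X',\Omega^j_{X'}),\qquad H^i_{\mathrm{cris}}(X/W(k))\cong H^i_{\mathrm{cris}}(X'/W(k)).
\]
\end{coro}
\begin{proof}
At a point of codimension one of $X$, the map $\varphi$ is defined, and its Jacobian is a unit by K-equivalence. So it is a local isomorphism there. We may therefore take $\dim F\le n-2$. For $Y=\Spec k$ we get $\dim F\times F\le2n-4\le n+1$, and Theorem \ref{main} applies. For the last assertion take $\Lambda=\bZ_{(p)}$, and recall that Chow correspondences act on Hodge cohomology \cite{CR} and on integral crystalline cohomology \cite{Gros}.
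\end{proof}

\section{Comparison for an arbitrary defect}\label{any}

In this section $k=\bC$, and $\varphi$ is any K-equivalence over $Y$. We combine Bittner's presentation of the Grothendieck group of varieties with the Krull--Schmidt theorem. In the absolute setting, this way of extracting isomorphisms from motivic identities appears in \cite{Got,Eke,SS}.

\begin{theo}\label{sheaf}
For every commutative semilocal ring $\Lambda$, some class in $\CH_n(X\times_YX')\otimes\Lambda$ induces an isomorphism $Rf_*\Lambda\cong Rf'_*\Lambda$.
\end{theo}
\begin{proof}
Consider the additive category generated by symbols $V(i)$, where $V$ is a smooth variety proper over $Y$ and $i\in\bZ$, with
\[
\Hom(V(i),V'(i'))=\CH_{\dim V+i-i'}(V\times_YV').
\]
In it $V\times\bP^1\cong V\oplus V(1)$. Let $\widetilde V$ be the blow-up of $V$ along a smooth centre $C$, with exceptional divisor $E$. For every $P$ over $Y$ the sequence
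\[
0\to\CH_*(P\times_YE)\to\CH_*(P\times_Y\widetilde V)\oplus\CH_*(P\times_YC)\to\CH_*(P\times_YV)\to0
\]
is exact. Right exactness is \cite[Example 1.8.1]{Ful}. A class in the kernel on the left is killed by $c_1(\mathcal O(E))$ and by push-forward to $P\times_YC$, so it vanishes by the projective bundle formula. By Yoneda's lemma, $\widetilde V\oplus C\cong V\oplus E$.

Fix a prime $p$. Replace each group of morphisms by its image in integral Borel--Moore homology, tensor that image with $\bF_p$, and split idempotents. The resulting category has finite groups of morphisms, so the Krull--Schmidt theorem holds in it. Fix an indecomposable summand $Q$ of $X\oplus X'$, and let $\mu(V(i))$ be its multiplicity in $V(i)$.

By \cite[Theorem 5.1]{Bit}, the group $K_0(\mathrm{Var}/Y)$ is generated by the smooth varieties proper over $Y$, subject to the blow-up relations. So $[V]\bL^i\mapsto\mu(V(i))$ defines an additive map
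\[
\mu\colon K_0(\mathrm{Var}/Y)[\bL^{-1}]\to\bZ,
\]
where $\bL$ is the class of the affine line. If $\dim V+i<0$, then $\Hom(X\oplus X',V(i))=0$ for dimension reasons, so $\mu(V(i))=0$. Moreover the class of any $Y$-variety is a combination of smooth varieties proper over $Y$ of no greater dimension. Hence $\mu$ extends to the completion with respect to dimension.

Take $Z$ smooth. By the change of variables formula \cite{DL}, in its relative form \cite{Loo}, the classes $[X]$ and $[X']$ in that completion are the motivic integrals of $\bL^{-\ord K_{Z/X}}$ and $\bL^{-\ord K_{Z/X'}}$ over the arcs of $Z$. So they are equal. Thus every $Q$ has the same multiplicity in $X$ and in $X'$, and these two objects are isomorphic.

Let $\overline R$ be the image of $\CH_n(W\times_YW)$ in $H^{\mathrm{BM}}_{2n}(W\times_YW,\bZ)$. It is finitely generated, and we have shown that $e\sim e'$ in $\overline R/p\overline R$ for every $p$. Lemma \ref{coeff} gives $e\sim e'$ in $\overline R\otimes\Lambda$, and \eqref{BM} concludes.
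\end{proof}

To pass to Chow motives we use Kimura's theorem: a homologically trivial endomorphism of a finite-dimensional rational Chow motive is nilpotent \cite{Kim}. Tate motives and motives of abelian varieties are finite-dimensional.

\begin{theo}\label{lift}
Suppose that each of $f$ and $f'$ satisfies one of the following conditions, written here for $f$.
\begin{enumerate}
\item[(a)] Every geometric fibre is the image of a smooth projective scheme with finite-dimensional motive.
\item[(b)] $\dim X\times_YX\le n+3$, and the irreducible components of the geometric fibres have rationally connected resolutions.
\end{enumerate}
Then $M(X/Y)_\bQ\cong M(X'/Y)_\bQ$.
\end{theo}
\begin{proof}
We use rational coefficients. The preceding proof gives $a,b$ such that $e-ab$ and $e'-ba$ are homologically trivial. By symmetry it suffices to show that every homologically trivial $\nu\in\CH_n(X\times_YX)$ is nilpotent. We argue by induction on the support, as in proofs of Rost nilpotence.

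Let $T\subseteq Y$ be minimal among the closed subsets over which some power of $\nu$ is supported, and replace $\nu$ by that power. Suppose that $T$ is nonempty, and let $y$ be the generic point of a component. We obtain a contradiction if $\nu$ becomes nilpotent after deleting from $Y$ a closed subset of $T$ that does not contain $y$.

After such a deletion, $T$ is a smooth variety, and there is a smooth projective $P\to T$ with a surjective $T$-morphism $P\to f^{-1}(T)$. We choose it so that its geometric generic fibre $\overline P$ has finite-dimensional motive in case (a), and is a disjoint union of resolutions of components of the fibre in case (b). This is possible because both properties are stable under Galois conjugation and finite disjoint unions.

Let $\gamma\in\CH_*(P\times_YX)$ be the graph of $P\to X$. By surjectivity, $\nu=\gamma^th\gamma$ for some $h\in\CH_n(P\times_TP)$. Put $\theta=\gamma\gamma^th$, an endomorphism of the relative motive of $P$. Then
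\[
\theta^2=\gamma\,\nu\,\gamma^th,\qquad \nu^{m+1}=\gamma^th\,\theta^m\gamma.
\]
So the restriction $\overline\theta$ to $\overline P\times\overline P$ has homologically trivial square. It suffices to prove that $\overline\theta$ is nilpotent, for then a power of $\theta$ vanishes over a dense open subset of $T$. Suppose that $\overline\theta=uv$ factors through a finite-dimensional motive. Then $(vu)^3=v\overline\theta^2u$ is nilpotent by Kimura's theorem, and hence so is $\overline\theta$. This settles case (a).

In case (b) we show that the restriction of $h$ factors in this way. On a product $P_1\times P_2$ of components of $\overline P$, it has codimension at most three. By \cite{BS}, the diagonal of $P_i$ is the sum of $P_i\times\{\mathrm{point}\}$ and a class supported on $D_i\times P_i$, for a divisor $D_i$. Compose with this decomposition on the left for $P_1$, and with its transpose on the right for $P_2$. This writes our class as a sum of exterior products and a class supported on $D_1\times D_2$. The latter comes from classes of codimension at most one on products of resolutions of components of $D_1$ and $D_2$. Up to exterior products, such a class is pulled back from the product of the two Albanese varieties. Exterior products factor through Tate motives. So the whole class factors through a sum of Tate motives and twists of motives of abelian varieties.
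\end{proof}

\section{Proofs of Lemmas \ref{index} and \ref{coeff}}\label{algebra}

The homotopy in the first proof is a variant of Heller's description of isomorphisms in a quotient category; compare \cite[Proposition 2.1]{LSS}. The second proof is a standard argument from the theory of genera of modules.

\begin{proof}[Proof of Lemma \ref{index}]
A finitely generated projective module over a finite ring is determined by its largest semisimple quotient, and $\Hom_A(Ae,S)=eS$. So it suffices to prove that
\[
\dim_{\bF_p}eS=\dim_{\bF_p}e'S
\]
for every simple left $A$-module $S$.

We first reduce to the case $\iota(N)S=0$. Otherwise $\iota(N)S=S$, because $\iota(N)$ is a two-sided ideal. Then $\iota(N)^tS=0$ by (ii). Make the dual space $S^*$ a left module by means of $t$. It is simple and killed by $\iota(N)$. Since $t$ fixes $e$ and $e'$, replacing $S$ by $S^*$ changes neither dimension.

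Put $\overline J=J/N$ and $\overline A=A/\iota(N)$. Consider the two-term complexes of left $A$-modules
\[
C=[\,\overline Je\xrightarrow{\ \iota\ }\overline Ae\,],\qquad C'=[\,\overline Je'\xrightarrow{\ \iota\ }\overline Ae'\,].
\]
By (i) there are $a\in eAe'$, $b\in e'Ae$, $h\in eJe$ and $h'\in e'Je'$ with
\[
e-ab=\iota(h),\qquad e'-ba=\iota(h').
\]
As $N$ is a sub-bimodule, right multiplication by $a$ and by $b$ gives morphisms $C\to C'$ and $C'\to C$. Define $s\colon\overline Ae\to\overline Je$ by $s(x)=xh$. This is well defined, since $\iota(N)h=N\iota(h)\subseteq N$. For $x\in\overline Ae$ and $z\in\overline Je$ we have
\[
\iota(s(x))=x\,\iota(h)=x-xab,\qquad s(\iota(z))=z\,\iota(h)=z-zab.
\]
So the composite $C\to C'\to C$ is homotopic to the identity. The same holds for $C'\to C\to C'$, using $h'$.

The complexes $\Hom_A(C,S)$ and $\Hom_A(C',S)$ of finite-dimensional vector spaces therefore have the same Euler characteristic. Since $S$ is an $\overline A$-module, this reads
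\[
\dim eS-\dim\Hom_A(\overline Je,S)=\dim e'S-\dim\Hom_A(\overline Je',S).
\]
The two subtracted terms are equal by (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{coeff}]
Put $O=eRe'\oplus e'Re$. We claim that $e\sim e'$ in $R\otimes\Lambda$ if and only if $O\otimes\Lambda$ contains a unit. If $e=ab$ and $e'=ba$, then $(a+b)^2=1$. Conversely, a unit $u\in O\otimes\Lambda$ satisfies $eu=ue'$, so we may take $a=eu$ and $b=u^{-1}e$.

(a) Let $\Pi$ be a nonempty finite set of primes containing the positive residue characteristics of the maximal ideals of $\Lambda$. By the Chinese remainder theorem, some $u\in O$ is a unit modulo every $p\in\Pi$. The finitely generated groups $R/uR$ and $R/Ru$ vanish modulo these primes, so they are finite of order prime to them. Their orders are then units of $\Lambda$, and $u$ is a unit of $R\otimes\Lambda$.

(b) Let $u_1,\dots,u_m$ generate $O$, and consider left multiplication by $u(x)=\sum x_iu_i$. Let $q_p\in\bF_p[x]$ be its determinant on $R/pR$; this form is nonzero by hypothesis. Let $q_0\in\bZ[x]$ be its determinant on $R$ modulo torsion. The reduction of $q_0$ modulo $p$ divides $q_p$, so $q_0$ is primitive. That reduction equals $q_p$ outside the finite set $\Pi$ of primes for which $R$ has $p$-torsion.

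By the Chinese remainder theorem, followed by division by the content, there is a primitive form $q_1\in\bZ[x]$ whose reduction modulo each $p\in\Pi$ is a nonzero constant times a positive power of $q_p$. The product $q_0q_1$ is primitive. By Dade's theorem \cite{Dade}, a primitive form takes a unit value at some point $\xi$ whose coordinates are algebraic integers. Apply this to $q_0q_1$, and let $\mathcal O$ be the ring of integers of $\bQ(\xi)$. Multiplication by $u(\xi)$ on $R\otimes\mathcal O$ is bijective modulo every maximal ideal of $\mathcal O$. It is thus a surjective endomorphism of a finitely generated $\mathcal O$-module, hence bijective. So $u(\xi)$ is a unit.

(c) Apply to (b) the regular representation $\mathcal O\to\mathrm{Mat}_r(\bZ)$, where $r$ is the rank of $\mathcal O$.
\end{proof}

\end{document}
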